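\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{Example}[prop]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\idim}{\operatorname{id}\nolimits}
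\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\md}{\operatorname{mod}\nolimits}
\newcommand{\Db}{{D^b}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\op}{{\mathrm{op}}}

\begin{document}

\title[Algebras with a hereditary bottleneck]
{Algebras with a hereditary bottleneck: Gorenstein symmetry and the
Auslander--Reiten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E10, 16E65, 16E35, 16G20}
\keywords{Gorenstein symmetry conjecture, Auslander--Reiten conjecture,
trivial extension, hereditary algebra, radical fourth power zero}

\begin{abstract}
We prove the Gorenstein symmetry conjecture and the Auslander--Reiten
conjecture for every finite dimensional algebra over an algebraically closed
field which is hereditary modulo an ideal of square zero. Both are obtained
for a larger class, the algebras with a hereditary bottleneck. No bound on the
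finitistic dimension is used. The main tool is a descending chain condition
for thick subcategories of the derived category of a hereditary algebra. As an
application, both conjectures hold for graded algebras on cyclically partite
quivers in which the paths of length three starting in one of the parts
vanish. This goes beyond the known case of radical cube zero and covers some,
but not all, algebras with radical fourth power zero.
\end{abstract}

\maketitle

\section*{Introduction}

The homological conjectures have shaped much of the work on finite dimensional
algebras, see \cite{ARS} for a list and \cite{EM} for the implications between
them. We are concerned with two of them. The \emph{Gorenstein symmetry
conjecture} \cite{AR2} says that if an algebra $\Lambda$ has finite injective
dimension over itself on one side, then it does so on the other. The two
dimensions are then equal \cite{Zaks}. The \emph{Auslander--Reiten conjecture}
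\cite{AR1} says that a finitely generated module $Z$ with
$\Ext^i_\Lambda(Z,Z\oplus\Lambda)=0$ for all $i>0$ is projective. A
counterexample to the second conjecture has recently been announced
\cite{OAI}, so that the problem is now to find the algebras for which it is
true. The first conjecture is recorded as open in \cite{GHJMRS}.

The usual way to prove Gorenstein symmetry is to show that the finitistic
dimensions are finite and to apply \cite[Proposition 6.10]{AR2}. This works,
for instance, for algebras with radical cube zero \cite{GZH} and for algebras
of representation dimension at most three \cite{IT}. Both conjectures also
follow from Auslander's condition on the vanishing of cohomology \cite{CH}.
The Auslander--Reiten conjecture for split algebras with radical cube zero has
been proved only recently, by Zhang and Zhou \cite{ZZ}; see \cite{Hoshino} for
earlier work on the self-injective case. To our knowledge, both conjectures
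are open for algebras with radical fourth power zero.

A systematic supply of such algebras is given by the trivial extensions
$T\ltimes M$ of a hereditary algebra $T$ with radical square zero by an
arbitrary bimodule $M$. The homological theory of trivial extensions goes back
to \cite{FGR}. The work closest to ours is that of Minamoto and Yamaura
\cite{MY1,MY2}. They express the injective dimension of $T\ltimes M$ on each
side in terms of the derived tensor powers of $M$, and they characterize
finiteness on \emph{both} sides by a semiorthogonal decomposition of the
derived category of $T$. What Gorenstein symmetry requires is that finiteness
on one side should already force such a decomposition.

Here we show that it does when $T$ is hereditary, of any representation type,
and more generally when one of the two actions on $M$ passes through a
hereditary algebra. We say that $\Lambda=T\ltimes M$ has a \emph{hereditary
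bottleneck} if $T$ has finite global dimension and the left or the right
action of $T$ on $M$ factors through a homological epimorphism $T\to H$, where
$H$ is derived equivalent to a hereditary algebra (see
section~\ref{sec-bottleneck}). Throughout, algebras are finite dimensional
over an algebraically closed field $K$. Our main results are the following.

{\bf Theorem A.} \emph{Let $\Lambda$ be an algebra with a hereditary
bottleneck. Then $\idim{}_\Lambda\Lambda$ is finite if and only if
$\idim\Lambda_\Lambda$ is finite.}

The proof shows that the thick subcategories generated by the derived tensor
powers of $M$ become stationary. Descending chains of thick subcategories need
not stabilize in general. However, finite injective dimension on one side
provides approximations between the terms of our chain, and a deformation
argument turns these approximations into exceptional sequences
(Theorem~\ref{thm-chain}). The same setting gives the second result.

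{\bf Theorem B.} \emph{Let $\Lambda$ be an algebra with $n$ simple modules and
let $Z$ be a finitely generated module with $\Ext^i_\Lambda(Z,\Lambda)=0$ for
all $i>0$. Then $Z$ is projective in each of the following cases.
\begin{enumerate}
\item $\Lambda$ has a hereditary bottleneck and $\Ext^i_\Lambda(Z,Z)=0$ for
all $i>0$.
\item $\Lambda$ is hereditary modulo an ideal of square zero and
$\Ext^i_\Lambda(Z,Z)=0$ for $1\le i\le 2n+1$.
\end{enumerate}}

A quiver is called \emph{cyclically $r$-partite} if its vertex set is a
disjoint union of sets $V_i$, for $i\in\ZZ/r$, such that every arrow starting
in $V_i$ ends in $V_{i+1}$.

{\bf Corollary C.} \emph{The Gorenstein symmetry conjecture and the
Auslander--Reiten conjecture hold for $\Lambda$ in each of the following
cases.
\begin{enumerate}
\item There is an ideal $I$ with $I^2=0$ such that $\Lambda/I$ is hereditary.
\item $\Lambda=KQ/R$, where $Q$ is cyclically $r$-partite with $r\ge2$, and
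$R$ is a length homogeneous admissible ideal containing all paths of length
three which start in $V_0$.
\end{enumerate}
In {\rm(2)} the ideal $R$ is automatically homogeneous if $\rad^4(\Lambda)=0$.}

By passing to a double cover, one recovers from Corollary C both conjectures
for radical cube zero algebras over $K$ (Remark~\ref{rem-cube}). We stress
that we do not settle either conjecture for all algebras with radical fourth
power zero.

In section~\ref{sec-bottleneck} we define hereditary bottlenecks and give
criteria and examples. Section~\ref{sec-graded} translates questions about
$\Lambda$-modules into questions about an endofunctor of the derived category
of $T$. In section~\ref{sec-main} we prove the chain condition and deduce
Theorems A and B. Section~\ref{sec-rad4} contains the proof of Corollary C and
describes what remains open.

\section{Hereditary bottlenecks}\label{sec-bottleneck}

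In this section we introduce the class of algebras to be studied. Modules are
finitely generated left modules unless we say otherwise, and paths are
composed from right to left. We write $\Db(A)$ for the bounded derived
category of $\md A$, and we put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.
Subcategories are full and closed under isomorphisms. Idempotents split in
$\Db(A)$. Hence the essential image of a thick subcategory of $\Db(A)$ under a
fully faithful exact functor is thick, a fact that we use repeatedly.

\subsection{Definition and examples}

The trivial extension $T\ltimes M$ of an algebra $T$ by a finite dimensional
bimodule $M$ is the space $T\oplus M$ with product
$(t,m)(t',m')=(tt',tm'+mt')$. An algebra homomorphism $T\to H$ is a
\emph{homological epimorphism} if multiplication $H\Lt_TH\to H$ is an
isomorphism. In this case restriction $\Db(H)\to\Db(T)$ is fully faithful
\cite{GL}.

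\begin{definition}\label{def-bottleneck}
An algebra $\Lambda$ has a \emph{hereditary bottleneck} if
$\Lambda\cong T\ltimes M$ and there is a homological epimorphism
$\varphi\colon T\to H$ such that the following conditions hold.
\begin{enumerate}
\item[B1.] The algebra $T$ has finite global dimension.
\item[B2.] The algebra $H$ is derived equivalent to a hereditary algebra.
\item[B3.] The bimodule $M$ is obtained by restriction along $\varphi$ from an
$H$-$T$-bimodule or from a $T$-$H$-bimodule.
\end{enumerate}
\end{definition}

Note that $\Lambda$ has a hereditary bottleneck if and only if $\Lambda^\op$
has one.

\begin{Example}\label{ex-running}
We shall follow two examples.

Example 1: Let $T$ be the path algebra of the quiver with two vertices and $d$
parallel arrows, and let $M$ be any finite dimensional $T$-bimodule. Then
$\Lambda=T\ltimes M$ satisfies $\rad^4(\Lambda)=0$, whereas
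$\rad^3(\Lambda)=\rad(T)M\rad(T)$ is usually nonzero. The identity of $T$
provides a hereditary bottleneck.

Example 2: Let $r\ge3$ and let $Q$ have vertex set $\ZZ/r$, with three arrows
$x,y,z$ from $i$ to $i+1$ for each $i$. Let $\Lambda$ be the quotient of $KQ$
by the relations of the exterior algebra on $x,y,z$ at every vertex, together
with the paths of length three starting at $0$.
\end{Example}

\subsection{Two criteria}

\begin{prop}\label{prop-squarezero}
Let $I$ be an ideal of $\Lambda$ such that $I^2=0$ and $T=\Lambda/I$ is
hereditary. Then $\Lambda\cong T\ltimes I$, and $\Lambda$ has a hereditary
bottleneck with $H=T$.
\end{prop}

\begin{proof}
As $K$ is algebraically closed, $T$ is Morita equivalent to a path algebra.
So it has projective dimension at most one as a bimodule, and the Hochschild
cohomology group $\operatorname{HH}^2(T,I)$ is zero. Therefore
$\Lambda\to T$ has an algebra section.
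\end{proof}

Now let $\Lambda=KQ/R$ with $R$ admissible. Suppose that $B$ is a set of
arrows with the following three properties: the quiver $Q'$ obtained by
deleting $B$ has no oriented cycles; the ideal $R$ is homogeneous for the
grading which counts arrows from $B$; and every path of degree at least two
for this grading lies in $R$. Then $\Lambda=T\ltimes M$, where $T$ and $M$ are
the components of degree $0$ and $1$.

\begin{prop}\label{prop-quiver}
In this situation let $E$ be a set of vertices which is closed under
predecessors in $Q'$, and which contains the end of every path of degree one
that is not in $R$. Let $e$ be the sum of the corresponding idempotents. If
$eTe$ is derived equivalent to a hereditary algebra, then $\Lambda$ has a
hereditary bottleneck.
\end{prop}

\begin{proof}
Condition B1 holds because $Q'$ has no oriented cycles. Since $E$ is closed
under predecessors, we have $eT=eTe$. So $\varphi(t)=et$ is a surjective
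algebra homomorphism from $T$ to $H=eTe$. The right $T$-module $H=eT$ is
projective, and hence $H\Lt_TH=eH=H$. Finally $M=eM$, so that the kernel
$(1-e)T$ of $\varphi$ annihilates $M$ from the left.
\end{proof}

\begin{Example}
In the second example take for $B$ the three arrows from $0$ to $1$, and take
$E=\{1,2\}$. Then $H$ is the path algebra of the quiver with three parallel
arrows, while $T$ is not hereditary.
\end{Example}

\section{Graded modules over a trivial extension}\label{sec-graded}

In this section $T$ is an algebra of finite global dimension and
$\Lambda=T\ltimes M$, graded with $T$ in degree $0$ and $M$ in degree $1$. The
method of moving a graded module into higher and higher degrees is that of
Orlov \cite{Orlov} and of Minamoto and Yamaura \cite{MY1,MY2}. We prove what
we need.

\subsection{The tensor functor}

Put $\cD=\Db(T)$ and $F=M\Lt_T-\colon\cD\to\cD$. For $j\ge0$ let
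\[\cD_j=\thick(F^jT).\]
Since $T$ generates $\cD$ as a thick subcategory, $\cD_j$ contains $F^jX$ for
every $X\in\cD$. It follows that $F\cD_j\subseteq\cD_{j+1}\subseteq\cD_j$. We
also consider the thick subcategory
\[\cP=\{X\in\cD\mid F\colon\Hom(X,Y)\to\Hom(FX,FY)
\text{ is bijective for all }Y\in\cD\}.\]

Let $\cG$ be the bounded derived category of finite dimensional graded
$\Lambda$-modules. For $Z\in\cG$ we denote by $Z_a\in\cD$ the component of
internal degree $a$. For $X\in\cD$ let $i_aX\in\cG$ be $X$ placed in internal
degree $a$, with $M$ acting as zero. Let $p_aX$ be $\Lambda\Lt_TX$, graded so
that $X$ has degree $a$ and $FX$ has degree $a+1$. Then $p_aX$ is a bounded
complex of graded projective modules, and
\begin{equation}\label{eq-adj}
\Hom_\cG(p_aX,Z)\cong\Hom_\cD(X,Z_a).
\end{equation}
The exact sequence $0\to M\to\Lambda\to T\to0$ gives triangles, natural in
$X$,
\begin{equation}\label{eq-tri}
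i_{a+1}FX\longrightarrow p_aX\longrightarrow i_aX
\stackrel{\delta_X}{\longrightarrow}i_{a+1}FX[1].
\end{equation}

\begin{lemma}\label{lem-hom}
Let $a\in\ZZ$ and $X,Y\in\cD$.
\begin{enumerate}
\item The functor $i_a$ is fully faithful.
\item The map $g\mapsto i_{a+1}(g)\,\delta_X$ is a bijection
$\Hom(FX[1],Y)\to\Hom(i_aX,i_{a+1}Y)$.
\item We have $X\in\cP$ if and only if $\Hom^*(i_aX,p_aT)=0$. In this case
$\Hom^*(i_aX,p_aY)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $i_{a+1}FX$ has a resolution by projectives generated in degrees
greater than $a$, and so $\Hom^*(i_{a+1}FX,i_aY)=0$. By \eqref{eq-tri} and
\eqref{eq-adj} we get $\Hom(i_aX,i_aY)\cong\Hom(p_aX,i_aY)\cong\Hom(X,Y)$,
which is (1). Part (2) follows from (1) and \eqref{eq-tri}, because
$\Hom^*(p_aX,i_{a+1}Y)=0$ by \eqref{eq-adj}.

For (3), apply $\Hom^*(i_aX,-)$ to the triangle \eqref{eq-tri} for $Y$. For
$f\colon X\to Y$ we have $\delta_Y\,i_a(f)=i_{a+1}(Ff[1])\,\delta_X$. So under
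the bijections of (1) and (2), composition with $\delta_Y$ becomes the map
$f\mapsto Ff[1]$. Hence $X\in\cP$ if and only if $\Hom^*(i_aX,p_aY)=0$ for all
$Y$. As $T$ generates $\cD$, it is enough to test $Y=T$.
\end{proof}

\subsection{Truncations of graded modules}

Let $\cD^{\le c}$ denote the complexes in $\cD$ with no cohomology in degrees
greater than $c$. The functor $F$ preserves $\cD^{\le c}$.

Let $Z$ be a graded module concentrated in degrees $a_0,\dots,b$. Put
$Z^{(a_0)}=Z$, and for $a\ge a_0$ define $Z^{(a+1)}$ by the triangle
\begin{equation}\label{eq-step}
p_a\big(Z^{(a)}_a\big)\longrightarrow Z^{(a)}\longrightarrow Z^{(a+1)}
\longrightarrow,
\end{equation}
where the first map corresponds to the identity under \eqref{eq-adj}. By
induction, the cohomology of $Z^{(a)}$ lies in internal degrees
$a,\dots,\max(a,b)$ and in non-positive cohomological degrees. In particular
$Z^{(b)}\cong i_bX_0$ for some $X_0\in\cD^{\le0}$. From then on
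\eqref{eq-step} is a rotation of \eqref{eq-tri}. So for $t\ge0$ we have
\[Z^{(b+t)}\cong i_{b+t}X_t,\qquad\text{where }
X_t=F^tX_0[t]\in\cD_t\cap\cD^{\le-t}.\]
We call the $X_t$ the \emph{truncations} of $Z$. By the octahedral axiom there
are triangles
\begin{equation}\label{eq-trunc}
P_t\longrightarrow Z\longrightarrow i_{b+t}X_t\longrightarrow P_t[1],
\end{equation}
in which $P_t$ is a finite iterated extension of objects $p_aW$ with $a<b+t$
and $W\in\cD^{\le0}$. In particular, $P_t$ is a finite iterated extension of
objects $P[c]$ with $P$ graded projective and $c\ge0$.

\begin{prop}\label{prop-trunc}
Let $Z$ be a graded $\Lambda$-module with truncations $X_t$.
\begin{enumerate}
\item If $X_t=0$ for some $t$, then $Z$ has finite projective dimension.
\item If $\Ext^i_\Lambda(Z,\Lambda)=0$ for all large $i$, then $X_t\in\cP$ for
all large $t$.
\item Suppose that $\Ext^j_\Lambda(Z,\Lambda)=0$ for all $j>0$. If $i>0$ and
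$\Ext^i_\Lambda(Z,Z)=0$, then $\Hom(X_s,X_t[i])=0$ for all $s,t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear from \eqref{eq-trunc}. For the other parts, recall that an
ungraded Ext group between finite dimensional graded modules is the direct sum
of the graded Ext groups over all shifts of the grading of the second module.

In (2) the space
$\bigoplus_i\Ext^i_\Lambda(Z,\Lambda)=\bigoplus_c\Hom^*(Z,p_cT)$ is finite
dimensional. So $\Hom^*(Z,p_{b+t}T)=0$ for large $t$. By \eqref{eq-adj} we
also have $\Hom^*(P_t,p_{b+t}T)=0$. Hence $\Hom^*(i_{b+t}X_t,p_{b+t}T)=0$, and
Lemma~\ref{lem-hom}(3) applies.

For (3), raise all internal degrees in \eqref{eq-trunc} by $s-t$. This gives a
triangle $P'\to Z'\to i_{b+s}X_t\to P'[1]$, and thus an exact sequence
\[\Hom(Z,Z'[i])\longrightarrow\Hom(Z,i_{b+s}X_t[i])\longrightarrow
\Hom(Z,P'[i+1]).\]
The first term is a summand of $\Ext^i_\Lambda(Z,Z)=0$. The last term is zero,
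since $P'$ is built by extensions from objects $P[c]$ with $P$ projective and
$c\ge0$. So the middle term vanishes. On the other hand
$\Hom^*(P_s,i_{b+s}X_t)=0$ by \eqref{eq-adj}. By \eqref{eq-trunc} and
Lemma~\ref{lem-hom}(1), the middle term is therefore $\Hom(X_s,X_t[i])$.
\end{proof}

The next lemma is well known. We give a proof which is valid in every
characteristic.

\begin{lemma}\label{lem-gradable}
Every $\Lambda$-module $Z$ with $\Ext^1_\Lambda(Z,Z)=0$ admits a grading.
\end{lemma}

\begin{proof}
For $u\in K^\times$ let $\sigma_u$ be the automorphism $(t,m)\mapsto(t,um)$ of
$\Lambda$. By Voigt's lemma \cite{Gab2}, the orbit of $Z$ in its module
variety is open. So the elements $u$ for which the twist of $Z$ by $\sigma_u$
is isomorphic to $Z$ form an open subgroup of $K^\times$, which must be all of
$K^\times$. This means that the linear algebraic group
\[G=\{(u,g)\in K^\times\times\operatorname{GL}(Z)\mid
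g(\lambda z)=\sigma_u(\lambda)g(z)\text{ for all }\lambda\in\Lambda,\ z\in Z\}\]
maps onto $K^\times$. Then so does a maximal torus of $G$
\cite[11.14]{Borel}. Hence $G$ has a cocharacter $v\mapsto(v^c,g_v)$ with
$c>0$. The weight spaces of the $g_v$ are $T$-submodules of $Z$, and $M$ raises
weights by $c$. We place the space of weight $w$ in degree
$\lfloor w/c\rfloor$.
\end{proof}

\subsection{Passing through the bottleneck}

This is the only place where conditions B2 and B3 are used.

\begin{prop}\label{prop-pi}
Suppose that $\Lambda=T\ltimes M$ is as in Definition~\ref{def-bottleneck}.
Then there are a hereditary algebra $A$ and an exact functor
$\pi\colon\cD\to\Db(A)$ such that
\begin{enumerate}
\item $\pi F^j$ has a left adjoint for every $j\ge0$, and
\item $\pi$ is fully faithful on $\cP\cap\cD_1$.
\end{enumerate}
\end{prop}

\begin{proof}
By B2 it suffices to prove (1) and (2) for
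$\pi=H\Lt_T-\colon\cD\to\Db(H)$.

Let $N$ be either $M$ or $H$. It has finite projective dimension as a right
$T$-module. So $N\Lt_T-\cong\RHom_T(N^\vee,-)$, where $N^\vee$ is the complex
of bimodules $\RHom_{T^\op}(N,T)$. The derived tensor product with $N^\vee$ is
a left adjoint, and it preserves bounded complexes because $T$ and $H$ have
finite global dimension. This proves (1).

Suppose that $M$ is an $H$-$T$-bimodule. Then $\cD_1$ lies in the essential
image of the fully faithful restriction functor $\Db(H)\to\cD$. On this image
the left adjoint $\pi$ is a quasi-inverse of restriction, and (2) follows.

Suppose that $M$ is a $T$-$H$-bimodule, so that $F\cong M\Lt_H\pi(-)$. Let
$Y\in\cD$ and let $C$ be the cone of the unit $Y\to H\Lt_TY$. Since $\varphi$
is a homological epimorphism, we have $\pi C=0$ and hence $FC=0$. For
$X\in\cP$ this gives $\Hom^*(X,C)=0$. Therefore
\[\Hom_\cD(X,Y)\cong\Hom_\cD(X,H\Lt_TY)\cong\Hom_{\Db(H)}(\pi X,\pi Y),\]
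and (2) holds in this case too.
\end{proof}

\section{Homological properties of algebras with a bottleneck}\label{sec-main}

In this section we prove Theorems A and B. We begin with a result which
concerns hereditary algebras only.

\subsection{Chains of thick subcategories}

Let $A$ be a hereditary algebra. Every object of $\Db(A)$ is the direct sum of
its shifted cohomology modules. It follows that if $\cE$ is a thick
subcategory, then $\cW=\cE\cap\md A$ is \emph{wide}, that is, closed under
kernels, cokernels and extensions, and that $\cE$ consists of the finite sums
of shifts of objects of $\cW$; see \cite{Bruning}. A wide subcategory is an
abelian length category in its own right. We write $\chi$ for the Euler form
on the Grothendieck group $K_0(A)$.

We use the following standard description of hereditary length categories, see
\cite{Gab1}, or \cite{Chin} for the formulation in terms of coalgebras. Let
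$\cS$ be a $K$-linear abelian length category with finitely many simple
objects, with finite dimensional spaces $\Hom$ and $\Ext^1$, and with
$\Ext^2=0$. Then $\cS$ is equivalent to the category of finite dimensional
nilpotent representations of its Ext-quiver.

\begin{lemma}\label{lem-acyclic}
Let $\cV\subseteq\cW$ be wide subcategories of $\md A$. Suppose that there is
$C\in\cW$ such that every object of $\cV$ is a quotient of a finite sum of
copies of $C$. Then only finitely many simple objects of $\cW$ occur as
composition factors in $\cW$ of objects of $\cV$, and they can be numbered
$S_1,\dots,S_c$ so that $\Ext^1_A(S_i,S_j)=0$ whenever $i\ge j$.
\end{lemma}

\begin{proof}
The simple objects in question are composition factors of $C$, so there are
finitely many. Let $\cS$ be the Serre subcategory of $\cW$ which they
generate. It contains $\cV$, and it is closed under extensions in $\md A$. So
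$\Ext^1_\cS$ is the restriction of $\Ext^1_A$. In particular it is right exact
in the second variable, which implies that $\Ext^2_\cS=0$. We may thus
identify $\cS$ with the category of nilpotent representations of its
Ext-quiver $\Delta$. We have to show that $\Delta$ has no oriented cycles.

Let $\ell$ be the Loewy length of $C$ in $\cW$. Every object of $\cV$ has
Loewy length at most $\ell$ in $\cW$, and hence in $\cS$. So all paths of
length at least $\ell$ in $\Delta$ act as zero on all objects of $\cV$.

Suppose that $\Delta$ has an oriented cycle $\gamma$, possibly a loop. Taking
a direct sum, we find $X\in\cV$ which is nonzero at every vertex. On the same
vector spaces choose a representation $X'$ of $\Delta$ on which $\gamma$ does
not act nilpotently. For instance, choose a basis at each vertex and let every
arrow send the first basis vector to the first basis vector and the others to
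zero. Define a representation $\widetilde X$ on the spaces
$X_v\otimes_KK[z]$ by
\[\widetilde X_\alpha=X_\alpha+z\,(X'_\alpha-X_\alpha)\]
for each arrow $\alpha$. For every $N$, the finite dimensional representation
$\widetilde X/z^N\widetilde X$ has a filtration with $N$ factors isomorphic to
$X$. So it is nilpotent and belongs to $\cV$, and $\gamma^\ell$ acts on it as
zero. As this holds for all $N$, the path $\gamma^\ell$ acts as zero on
$\widetilde X$. Setting $z=1$, we see that it acts as zero on $X'$, a
contradiction.
\end{proof}

\begin{thm}\label{thm-chain}
Let $\cE_0\supseteq\cE_1\supseteq\cdots$ be thick subcategories of $\Db(A)$.
Suppose that for every $j$ there is a morphism $A\to C_j$, with $C_j\in\cE_j$,
through which every morphism from $A$ to an object of $\cE_{j+1}$ factors.
Then the chain is eventually constant.
\end{thm}

\begin{proof}
Put $\cW_j=\cE_j\cap\md A$. As $A$ is projective, the morphism $A\to C_j$
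factors through the summand $H^0(C_j)$, which lies in $\cW_j$. If
$Y\in\cW_{j+1}$, then a surjection $A^N\to Y$ factors through $H^0(C_j)^N$. So
Lemma~\ref{lem-acyclic} applies to $\cW_{j+1}\subseteq\cW_j$. Let
$S_1,\dots,S_{c_j}$ be the objects it provides, and let $\cA_j$ be the thick
subcategory which they generate. Then
\[\cE_{j+1}\subseteq\cA_j\subseteq\cE_j.\]
The $S_i$ are pairwise non-isomorphic simple objects of $\cW_j$, so with the
numbering of the lemma they form an exceptional sequence. In particular the
matrix $(\chi(S_i,S_k))$ is unitriangular. Hence the classes of the objects of
$\cA_j$ span a subspace $U_j$ of $K_0(A)\otimes\mathbb Q$ which has dimension
$c_j$ and on which $\chi$ is nondegenerate.

Since $\cA_{j+1}\subseteq\cA_j$, we have $U_{j+1}=U_j$ for all large $j$. Fix
such a $j$ and let $X\in\cA_j$. A subcategory generated by an exceptional
sequence is admissible \cite{Bondal}. So there is a triangle
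$X'\to X\to X''\to$ with $X'\in\cA_{j+1}$ and $\Hom^*(\cA_{j+1},X'')=0$. Let
$Y$ be a cohomology module of $X''$. Up to shift it is a summand of
$X''\in\cA_j$. So its class lies in $U_j=U_{j+1}$, and
$\chi(U_{j+1},[Y])=0$. Thus $[Y]=0$, and $Y=0$ because $Y$ is a module. We
conclude that $X''=0$. Therefore $\cA_j=\cA_{j+1}$ for all large $j$, and the
theorem follows.
\end{proof}

\subsection{Gorenstein symmetry}

Since the definition of a hereditary bottleneck is left-right symmetric,
Theorem A is a consequence of the following.

\begin{thm}\label{thm-gor}
Let $\Lambda$ have a hereditary bottleneck. If $\idim{}_\Lambda\Lambda$ is
finite, then so is $\idim\Lambda_\Lambda$.
\end{thm}

\begin{proof}
The truncations of the graded module $i_0T$ are the objects $F^tT[t]$. By
Proposition~\ref{prop-trunc}(2) there is $m\ge1$ with $\cD_m\subseteq\cP$. As
$F\cD_m\subseteq\cD_m$, we obtain bijections
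\begin{equation}\label{eq-ff}
F^j\colon\Hom(Y,X)\longrightarrow\Hom(F^jY,F^jX)
\qquad(Y\in\cD_m,\ X\in\cD,\ j\ge0).
\end{equation}
In particular the essential image $F^j\cD_m$ is thick. It contains $F^{j+m}T$
and is contained in $\cD_{j+m}$, and so
\begin{equation}\label{eq-image}
F^j\cD_m=\cD_{j+m}.
\end{equation}

We first show that the chain $(\cD_j)$ is eventually constant. Let $\pi$ be as
in Proposition~\ref{prop-pi}. It is fully faithful on $\cD_m$, so $\pi\cD_j$
is a thick subcategory of $\Db(A)$ for $j\ge m$. Let $L_j$ be a left adjoint
of $\pi F^j$. The target of the unit $A\to\pi F^jL_jA$ lies in $\pi\cD_j$.
Every morphism from $A$ to an object of the form $\pi F^jY$ factors through
this unit, and by \eqref{eq-image} every object of $\pi\cD_{j+m}$ has this
form. So Theorem~\ref{thm-chain} applies to the chain
\[\pi\cD_m\supseteq\pi\cD_{2m}\supseteq\pi\cD_{3m}\supseteq\cdots.\]
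Using once more that $\pi$ is fully faithful on $\cD_m$, we find $k\ge m$ such
that $\cD_j=\cD_k$ for all $j\ge k$. By \eqref{eq-image} we have
$F\cD_k=\cD_k$.

Now let $Z=\Hom_K(\Lambda,K)$. This is a graded injective module concentrated
in degrees $-1$ and $0$, and the graded homomorphisms from a module $N$ to $Z$
are given by $\Hom_K(N_0,K)$. Its truncation $X_0$ is defined by the triangle
\[p_{-1}Z_{-1}\longrightarrow Z\longrightarrow i_0X_0\longrightarrow.\]
Let $Y\in\cD_k$. Then $\Hom^*(i_{-1}Y,Z)=0$, since $i_{-1}Y$ is zero in
internal degree $0$. Also $\Hom^*(i_{-1}Y,p_{-1}Z_{-1})=0$ by
Lemma~\ref{lem-hom}(3), since $Y\in\cP$. Hence $\Hom^*(i_{-1}Y,i_0X_0)=0$, and
Lemma~\ref{lem-hom}(2) gives $\Hom^*(FY,X_0)=0$. As $F\cD_k=\cD_k$, we have
shown that $\Hom^*(\cD_k,X_0)=0$.

The object $F^kX_0$ lies in $\cD_k=F^k\cD_k$. So it is isomorphic to $F^kY$
for some $Y\in\cD_k$. By \eqref{eq-ff},
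\[\End(F^kX_0)\cong\Hom(F^kY,F^kX_0)\cong\Hom(Y,X_0)=0.\]
Thus $X_k=0$, and $Z$ has finite projective dimension by
Proposition~\ref{prop-trunc}(1). This projective dimension equals
$\idim\Lambda_\Lambda$.
\end{proof}

\subsection{Modules without self-extensions}

The link between the Auslander--Reiten conjecture and objects without positive
self-extensions in singularity categories appears in \cite{CHQW}. In our
situation the truncations allow us to place such objects in $\Db(A)$, where
they can be counted.

\begin{lemma}\label{lem-count}
Let $A$ be hereditary with $n$ simple modules. There are no nonzero
$A$-modules $Y_0,\dots,Y_n$ such that $\Ext^1_A(Y_s,Y_t)=0$ for $s\ge t$ and
$\Hom_A(Y_s,Y_t)=0$ for $s>t$.
\end{lemma}

\begin{proof}
The matrix $(\chi(Y_s,Y_t))$ would be triangular with positive diagonal
entries. So it would have rank $n+1$, whereas $K_0(A)$ has rank $n$.
\end{proof}

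\begin{proof}[Proof of Theorem B]
In both cases $\Lambda=T\ltimes M$ with $T$ of finite global dimension. In
case (2) we may take $T$ hereditary, by Proposition~\ref{prop-squarezero}. By
Lemma~\ref{lem-gradable} we may assume that $Z$ is graded. Suppose that $Z$ is
not projective. If it had finite projective dimension $d>0$, then
$\Ext^d_\Lambda(Z,\Lambda)$ would be nonzero. So by
Proposition~\ref{prop-trunc}(1) all truncations $X_t$ are nonzero.

(1) By Proposition~\ref{prop-trunc}(3) we have $\Hom(X_s,X_t[i])=0$ for all
$s,t$ and all $i>0$. Since $X_s\in\cD^{\le-s}$ and $X_t$ is bounded, the same
vanishing holds for all $i\le0$ once $s$ is large enough in terms of $t$.
Moreover $X_t\in\cP\cap\cD_1$ for large $t$, by
Proposition~\ref{prop-trunc}(2). We can therefore choose $t_0<t_1<\cdots$ such
that all $X_{t_a}$ lie in $\cP\cap\cD_1$ and $\Hom^*(X_{t_b},X_{t_a})=0$ for
$b>a$.

Let $\pi$ be as in Proposition~\ref{prop-pi}. It is fully faithful on these
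objects and their shifts. So $\pi X_{t_a}$ has a nonzero cohomology module
$Y_a$, which up to shift is a direct summand. Then $\Ext^1_A(Y_a,Y_a)=0$, and
$\Hom^*(Y_b,Y_a)=0$ for $b>a$. This contradicts Lemma~\ref{lem-count}.

(2) Here $T$ is hereditary with $n$ simple modules, and
$\Hom(X_s,X_t[i])=0$ for $1\le i\le2n+1$. We have $X_{t+1}=FX_t[1]$ and
$X_n\ne0$. Working downwards from $t=n$ with the Krull--Schmidt theorem, we
find indecomposable $T$-modules $Y_0,\dots,Y_n$ and integers $d_t$ such that
$Y_t[d_t]$ is a summand of $X_t$, and such that $Y_{t+1}[d_{t+1}]$ is a
summand of $FY_t[d_t+1]$ for $t<n$. The cohomology of $FY_t$ lies in degrees
$0$ and $-1$. Hence $d_{t+1}-d_t\in\{1,2\}$, and $1\le d_s-d_t\le2n$ for
$s>t$. Now $\Ext^e_T(Y_s,Y_t)$ is a direct summand of
\[\Hom(X_s,X_t[d_s-d_t+e]).\]
This group is zero if $s>t$ and $e\in\{0,1\}$, and also if $s=t$ and $e=1$.
Again Lemma~\ref{lem-count} gives a contradiction.
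\end{proof}

Applying Theorem B to $Z=\Hom_K(\Lambda,K)$, we obtain Tachikawa's first
conjecture for our algebras.

\begin{cor}
Let $\Lambda$ have a hereditary bottleneck. If
$\Ext^i_\Lambda(\Hom_K(\Lambda,K),\Lambda)=0$ for all $i>0$, then $\Lambda$ is
self-injective.
\end{cor}

\section{Cyclically partite quivers and radical fourth power zero}\label{sec-rad4}

In this section we prove Corollary C and compare it with the radical cube zero
case.

\begin{prop}\label{prop-partite}
Let $Q$ be cyclically $r$-partite with $r\ge2$, and let $R$ be an admissible
ideal containing all paths of length three which start in $V_0$. Suppose that
$R$ is length homogeneous or that it contains all paths of length four. Then
$KQ/R$ has a hereditary bottleneck.
\end{prop}

\begin{proof}
The lengths of parallel paths are congruent modulo $r$, so a path of length
two is never parallel to one of length three. Thus if $R$ contains all paths
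of length four, then it is length homogeneous.

Let $B$ be the set of arrows from $V_0$ to $V_1$. The quiver $Q'$ obtained by
deleting them has no oriented cycles. The number of arrows from $B$ in a path
is determined by its starting vertex and its length, so $R$ is homogeneous for
the grading which counts them. If an arrow from $B$ is followed in a path by
two further arrows, then the path lies in $R$. Since $r\ge2$, this applies to
every path of degree at least two. It also shows that every path of degree one
outside $R$ ends in $E=V_1\cup V_2$. The set $E$ is closed under predecessors
in $Q'$, and the full subquiver of $Q'$ on $E$ has no paths of length two. So
$eTe$ is a path algebra, and Proposition~\ref{prop-quiver} applies.
\end{proof}

Corollary C now follows from Theorems A and B together with
Propositions~\ref{prop-squarezero} and~\ref{prop-partite}.

\begin{remark}\label{rem-cube}
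Let $\Gamma$ be a basic algebra with radical cube zero. It is graded by path
length, and the $\ZZ/2$-graded $\Gamma$-modules are the modules over its
double cover $\Lambda$. The quiver of $\Lambda$ is cyclically $2$-partite and
$\rad^3(\Lambda)=0$, so Corollary C applies to $\Lambda$. The algebras
$\Gamma$ and $\Lambda$ have the same self-injective dimensions. Moreover, the
proof of Lemma~\ref{lem-gradable} works for any grading. So a $\Gamma$-module
$Z$ with $\Ext^i_\Gamma(Z,Z\oplus\Gamma)=0$ for $i>0$ comes from a
$\Lambda$-module with the corresponding property. Thus both conjectures hold
for $\Gamma$. These consequences are known, by \cite{GZH,AR2} and \cite{ZZ}
respectively.
\end{remark}

The following example shows that in Theorem B it is not enough to assume that
the self-extensions vanish in large degrees.

\begin{Example}
Let $\Gamma=K\langle x,y\rangle/(x^2,y^2,xy+qyx)$, where $q\in K^\times$ is
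not a root of unity. This algebra is self-injective, and by Schulz
\cite{Schulz} the non-projective module $Z=\Gamma/\Gamma(x+y)$ satisfies
$\Ext^i_\Gamma(Z,Z)=0$ for $i\ge2$. Since $Z$ is graded, it is a module over
the double cover $\Lambda$, which is self-injective and has a hereditary
bottleneck. We have $\Ext^i_\Lambda(Z,\Lambda)=0$ for $i\ge1$ and
$\Ext^i_\Lambda(Z,Z)=0$ for $i\ge2$, but $Z$ is not projective.
\end{Example}

We close with the case that our method leaves open. Let $\Gamma$ be any length
graded algebra with radical fourth power zero. Its triple cover is a trivial
extension $T\ltimes M$ in which the quiver of $T$ has no paths of length
three, so that $T$ has global dimension at most two. Lemma~\ref{lem-hom} and
Proposition~\ref{prop-trunc} apply to it unchanged. But
Theorem~\ref{thm-chain} and the proof of Theorem B rely on splitting a complex
into its cohomology modules, and this fails in global dimension two. We do not
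know whether Theorem~\ref{thm-chain} holds for such algebras $T$. A positive
answer would give Gorenstein symmetry for all length graded algebras with
radical fourth power zero.

\end{document}
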